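\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Du}{\mathsf{D}}
\newcommand{\El}{\mathsf{E}}

\begin{document}

\begin{center}
{\large\bf An exact, singularity-free G\"odel-Friedman cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a smooth space-time which is exactly G\"odel's universe up to a given time, and which later contains an exact open or flat Friedman universe, from any prescribed early stage of its hot phase onwards. The dominant energy condition holds everywhere, and all timelike and null geodesics are complete. In the flat case the strong energy condition holds as well, except during a possible late era dominated by a cosmological constant. The Friedman universe emerges behind a horizon, which takes the place of the big bang. Previous versions of this scenario used discontinuous matches and had no hot phase.
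\end{abstract}

\section{Introduction}

The standard Friedman model starts from a singularity, and the theorems of Penrose and Hawking \cite{Penrose,HP,HE} show that its symmetry is not to blame. The difficulty is greatest for infinite space. A non-static flat or open Friedman metric cannot be null complete and obey even the averaged null energy condition \cite{BE}. Giving up homogeneity at early times does not help if space-time has a non-compact Cauchy surface and obeys the null energy condition \cite{Penrose,Borde}.

G\"odel's rotating universe \cite{Godel} obeys the energy conditions and has no singularity. It escapes the theorems through its closed timelike curves \cite{Borde}. Carneiro \cite{C1} proposed that the open Friedman universe arose from it by a phase transition. His match is discontinuous, reproduces the Friedman metric only at short distances, and leaves no room for a dense phase. He listed a continuous match, the hot phase and the role of closed timelike curves as open questions. A later version \cite{C2}, based on the metrics of Korotkii and Obukhov \cite{KO}, also joins separate solutions and also lacks a dense phase. Phase transitions between G\"odel and de Sitter backgrounds were studied in \cite{KS}. More generally, an early region of closed timelike curves was proposed by Gott and Li \cite{GL} and by Minguzzi \cite{Ming}, and vorticity in extra dimensions was used to obtain a bounce in \cite{GKR}. To our knowledge, no smooth and complete metric containing both the G\"odel and the Friedman universes, and obeying an energy condition, has been given.

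In this paper we prove that such a metric exists. Choose any angular velocity $\omega_G>0$ for the G\"odel phase. Choose any open or flat expanding Friedman model filled with dust, radiation or both, with cosmological constant $\Lambda\ge0$, and any time $\tau_0>0$ early enough for it to be decelerating. Then there is a smooth, time-oriented Lorentzian metric on $\mathbb R^4$ with the following properties.

\begin{enumerate}
\item[(i)] It contains the half $\zeta\le0$ of G\"odel's universe, where $\zeta$ is G\"odel's time coordinate. Every event lies in the future of this region.
\item[(ii)] It contains the whole part $\tau\ge\tau_0$ of the Friedman model, with its infinite spatial sections. No future-directed causal curve leaves this region.
\item[(iii)] The dominant energy condition holds everywhere. In the flat case the strong energy condition holds everywhere outside the Friedman region, and so everywhere if $\Lambda=0$.
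\item[(iv)] All timelike and null geodesics are complete, to the past and to the future.
\end{enumerate}

The picture is as follows. The rotation first becomes stronger, and its axis starts to turn. It is then expelled from a slab, which is bounded by two walls. The walls accelerate away from each other, and a horizon forms between them. The Friedman universe develops behind this horizon.

Three known ideas are used. Nardmann \cite{Nardmann} showed that stretching a metric along a twisting time direction produces the energy conditions. Our walls are modelled on the throat of the charged NUT solution \cite{Brill}, where rotation reverses a contraction. The open case uses the usual open universe inside a de Sitter light cone \cite{CDL}.

We stress that the matter in the transition region is defined by Einstein's equations and shown to obey the energy conditions. We do not derive it from a Lagrangian.

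\section{The G\"odel phase}

We use signature $(-+++)$ and units in which the energy-momentum tensor equals the Einstein tensor $G$. Cosmological constants are counted as matter. A symmetric tensor $S$ will be called {\it admissible} if
\begin{equation}
S(k,k')\ge0,\qquad (S-\tfrac12 g\,{\rm tr}S)(k,k)\ge0
\end{equation}
for all future-directed causal vectors $k,k'$. These are the dominant and the strong energy conditions. Admissible tensors form a convex cone. Its interior consists of the {\it strictly admissible} tensors, for which both inequalities are strict. We apply the same words to a metric when they hold for its Einstein tensor.

In an orthonormal frame, the dust tensor $\Du={\rm diag}(1,0,0,0)$ is strictly admissible. The tensor $\El_n$ of an electric field along the direction $n$, for instance $\El_3={\rm diag}(1,1,1,-1)$, is admissible.

G\"odel's metric lies on the boundary of the cone, so the first deformation must be chosen with care. Consider
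\begin{equation}\label{start}
ds^2=-(d\zeta+\sqrt2\,e^{x'}dy')^2+a^2(dx'^2+e^{2x'}dy'^2)+dz^2,\qquad a=e^{-\psi(\zeta)} .
\end{equation}
For $\psi=0$ this is G\"odel's universe, in the unit of length $1/(\sqrt2\,\omega_G)$. In the orthonormal frame displayed in (\ref{start}), the non-zero components of the Ricci tensor are
\begin{align}
R_{00}&=\alpha\equiv e^{4\psi}+2\psi''-2\psi'^2,\nonumber\\
R_{11}=R_{22}&=\mu\equiv e^{4\psi}-e^{2\psi}+2\psi'^2+(2e^{2\psi}-1)\psi'',\\
(R_{01},R_{02})&=j\equiv(2e^{3\psi}\psi',\,-\sqrt2\,e^{\psi}\psi'').\nonumber
\end{align}
Let $k=(1,n)$ and $k'=(1,n')$ be null, and put $l=n+n'$. If $\mu\ge0$, then
\begin{equation}
G(k,k')=\frac\alpha4|l|^2+j\cdot l+\mu(1-n_3n_3')\ \ge\ \frac{\alpha-\mu}{4}|l|^2-|j||l|+\mu ,
\end{equation}
and $R(k,k)\ge\alpha-2|j|$ for every causal $k=(1,n)$. The metric is therefore admissible if
\begin{equation}\label{onset}
0\le\mu<\alpha,\qquad |j|^2\le\mu(\alpha-\mu),\qquad 2|j|<\alpha .
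\end{equation}

Take $\psi=\psi_0(\zeta/L)$. Here $\psi_0(r)$ is smooth, vanishes for $r\le0$, equals $e^{-1/r}$ for small $r>0$, stays positive afterwards, and equals any chosen positive constant for $r\ge1$. As $L\to\infty$ we have $j\to0$ and $\alpha-\mu\to e^{2\psi}\ge1$, uniformly. For small $r$ we have $\psi_0''\ge0$ and $\psi_0'^2\le\psi_0$. There $\mu\ge2\psi+\psi''$, while $|j|^2=O(L^{-2})(\psi+\psi'')$. For the remaining $r>0$, $\mu$ has a positive lower bound when $L$ is large. So (\ref{onset}) holds everywhere for large $L$. We also take $L$ so large that $\sqrt2\,|\psi'|<1$.

The global change of coordinates
\begin{equation}
e^{x'}=e^{-y}\cosh x,\qquad y'=e^y\tanh x,\qquad \zeta=t-\sqrt2\arctan(\sinh x)
\end{equation}
turns (\ref{start}) into
\begin{equation}\label{start2}
ds^2=-(dt+\sqrt2\sinh x\,dy)^2+a^2(dx^2+\cosh^2\!x\,dy^2)+dz^2 .
\end{equation}
Since $t-\zeta$ is bounded, $a$ has its final value $a_0<1$ for all $x$ once $t$ is large. Put $\varphi_0=a_0/\sqrt2$. After constant rescalings of $t,y,z$, the metric is then $a_0^2$ times
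\begin{equation}\label{gtype}
ds^2=-\frac1{\varphi_0}(dt+\sinh x\,dy)^2+\varphi_0(\cosh^2\!x\,dy^2+dz^2)+dx^2 .
\end{equation}
This is a homogeneous metric of G\"odel type \cite{RT}, and $\varphi_0$ can be as small as we like. A constant factor affects neither admissibility nor completeness, so we drop it. Our unit of length from now on is $\varphi_0/\omega_G$.

\section{A family of rotating metrics}

Let $M,N,f,b>0$ and $u$ be functions of $(t,x)$, let $\vartheta$ be a function of $t$, and put
\begin{equation}
\sigma^1=f\,dy,\quad \sigma^2=b\,dz,\quad \sigma^3=M\,dx,\quad
\sigma^0=N\,dt+u(\cos\vartheta\,\sigma^1+\sin\vartheta\,\sigma^2).
\end{equation}
We call these data the {\it background}. We shall always assume that $\ln M$, $\ln N$, $\ln b$, $u$, $\vartheta_t$ and the gradient of $\ln f$ are bounded, together with their derivatives. We also assume that $f$ has a positive lower bound, and that $f/b$ changes with $t$ only while $\vartheta=0$. Given a {\it profile} $0<\varphi(x)\le1$, consider
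\begin{equation}\label{family}
ds^2=-\frac1\varphi(\sigma^0)^2+\varphi\left[(\sigma^1)^2+(\sigma^2)^2\right]+(\sigma^3)^2 .
\end{equation}
Metric (\ref{gtype}) is the case $M=N=b=1$, $f=\cosh x$, $u=\tanh x$, $\vartheta=0$, $\varphi=\varphi_0$.

Modulo $\sigma^0$ we have $d\sigma^0=2w\,\sigma^1\wedge\sigma^2+\sigma^3\wedge(\beta_1\sigma^1+\beta_2\sigma^2)$, with
\begin{equation}\label{twist}
w=-\frac{u^2\vartheta_t}{2N},\qquad
\beta_1=\frac{N\cos\vartheta}{Mf}\Big(\frac{uf}N\Big)_x,\qquad
\beta_2=\frac{N\sin\vartheta}{Mb}\Big(\frac{ub}N\Big)_x .
\end{equation}
Thus $w$ measures the vorticity normal to the surfaces of constant $x$, and $\beta$ the vorticity tangent to them. We write $\delta=|w|+|w_t|+|w_x|$.

The orthonormal coframe is $\theta^0=\varphi^{-1/2}\sigma^0$, $\theta^A=\varphi^{1/2}\sigma^A$ for $A=1,2$, and $\theta^3=\sigma^3$. It satisfies
\begin{align}
d\theta^0&=s\,\theta^3\wedge\theta^0+2W\theta^1\wedge\theta^2+\theta^3\wedge(B_1\theta^1+B_2\theta^2)+\dots,\nonumber\\
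d\theta^A&=-s\,\theta^3\wedge\theta^A+\dots,\qquad d\theta^3=\dots,
\end{align}
where
\begin{equation}
s=-\frac{\varphi'}{2M\varphi},\qquad W=\frac{w}{\varphi^{3/2}},\qquad B_A=\frac{\beta_A}\varphi .
\end{equation}
The dots stand for terms whose coefficients are $\varphi^{1/2}$, $1$ or $\varphi^{-1/2}$ times bounded functions of the background. On functions of $(t,x)$, the dual vectors $e_0$ and $e_A$ act as $O(\varphi^{-1/2})\,\partial_t$, so they annihilate $\varphi$. Moreover $e_3=M^{-1}\partial_x$, and
\begin{gather}
e_3s=2s^2-\frac{\varphi''}{2M^2\varphi}+O(s),\qquad e_3W=3sW+O(\delta\varphi^{-3/2}),\nonumber\\
e_3B_A=2sB_A+O(\varphi^{-1}).\label{e3}
\end{gather}

In an orthonormal frame, $G$ is a universal expression with constant coefficients. It is linear in the frame derivatives of the structure functions and quadratic in the structure functions themselves. Its terms fall into three groups.

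The first group contains only $s$, $W$ and the leading parts of $e_3s$ and $e_3W$. It can be read off from the metric $-\varphi^{-1}(dt+2wy\,dz)^2+\varphi(dy^2+dz^2)+dx^2$ with constant $w$. For this metric,
\begin{equation}
G_{00}=2e_3s-3s^2+3W^2,\qquad G_{11}=G_{22}=-G_{33}=s^2+W^2 ,
\end{equation}
and the other components vanish. So this group equals
\begin{equation}
\Big(2W^2-\frac{\varphi''}{M^2\varphi}\Big)\Du+(s^2+W^2)\El_3 .
\end{equation}

The second group is quadratic in $W$ and $B_A$, and shares its $W^2$ terms with the first. It is the Einstein tensor of a coframe with constant $d\theta^0$ and $d\theta^i=0$, namely $\frac14|\Omega|^2(2\Du+\El_\Omega)$. Here $\Omega$ is the spatial vector dual to $d\theta^0$, so $|\Omega|^2=4W^2+B_1^2+B_2^2$.

The third group contains the products $sB_A$, the products involving a dotted coefficient, and all remaining derivatives. These terms are free of $\varphi''$ and at most linear in $\varphi'$. By (\ref{e3}) and the sizes just given, each of them is $O\big(\varphi^{-2}(\delta+\sqrt\varphi+|\varphi'|)\big)$.

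Adding the groups, we obtain
\begin{equation}\label{G}
G=G_0+\varphi'G_1-\frac{\varphi''}{M^2\varphi}\,\Du+s^2\El_3 .
\end{equation}
The tensors $G_0$ and $G_1$ depend only on the point $(t,x)$ and on the value of $\varphi$. The first is the Einstein tensor for a constant profile, and
\begin{equation}
G_0=\Big(\frac{2w^2}{\varphi^3}+\frac{|\beta|^2}{2\varphi^2}\Big)\Du+\frac{|\Omega|^2}4\El_\Omega+O\Big(\frac{\delta+\sqrt\varphi}{\varphi^2}\Big),\qquad G_1=O(\varphi^{-2}).
\end{equation}
Since $\Du$ is interior to the cone, we arrive at the following criterion. There is a constant $C$, depending only on the bounds on the background, such that the sum of the first three terms of (\ref{G}) is strictly admissible whenever the numbers $\varphi,\varphi',\varphi''$ satisfy
\begin{equation}\label{crit}
\frac{2w^2}{\varphi}+\frac{|\beta|^2}2-\frac{\varphi\varphi''}{M^2}>C\left(\delta+\sqrt\varphi+|\varphi'|\right).
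\end{equation}

We shall also need a way of adding dust near $x=0$. Let $q(x)$ be smooth, even, non-decreasing in $|x|$, equal to $x^2$ for $|x|\le1$ and constant for $|x|\ge2$. For $K(t)\ge0$ and $\Psi=e^{-K(t)q(x)}$, make the change of background
\begin{equation}\label{dust}
(N,f,b,u)\ \to\ (N\Psi^{-1/2},\,f\Psi^{1/2},\,b\Psi^{1/2},\,u\Psi^{-1}).
\end{equation}
This has the same effect on the metric as $\varphi\to\varphi\Psi$. At $x=0$ we have $\Psi=1$, and the only non-zero derivative of order one or two is $\Psi_{xx}=-2K$. By (\ref{G}), the change adds exactly $2K\Du/M^2$ to $G$ at $x=0$.

\section{The Friedman phase}

The region between the walls, which we call the {\it core}, does not rotate. Near its center we take
\begin{gather}
ds^2=(1-3\xi)(-dT^2+dX^2)+b^2(dy^2+dz^2),\nonumber\\
\xi=T^2-X^2,\qquad b=1+\xi-2\xi^2-F(-T),\label{core}
\end{gather}
where $F(r)=e^{-1/r}$ for $r>0$ and $F(r)=0$ otherwise.

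Let $\nabla$, $\Box$ and $K_2$ be the connection, wave operator and Gauss curvature of the $(T,X)$ plane. The Einstein tensor is the sum of three parts. Two are null fluids moving along $\pm X$, whose densities are positive multiples of $-\nabla_k\nabla_kb$ for $k=\frac12(\partial_T\pm\partial_X)$. The third has energy density $\rho_0$, pressure $-\rho_0$ along $X$, and pressure $p_0$ along $y$ and $z$, where
\begin{equation}
\rho_0=-\frac{\Box b}{b}-\frac{(\nabla b)^2}{b^2},\qquad p_0=\frac{\Box b}b-K_2 .
\end{equation}
At the origin $\rho_0=4$ and $p_0=2$, so $0<p_0<\rho_0$ nearby. Furthermore
\begin{equation}
-\nabla_k\nabla_kb=\frac{(T\mp X)^2}{1-3\xi}+\frac14F''(-T)+O\big(F'(-T)\big),
\end{equation}
and $F'/F''\to0$ as $r\to0^+$. For $T\ge0$ the metric is invariant under boosts of the $(T,X)$ plane. Hence there is a small $T_0<1$ such that (\ref{core}) is admissible on
\begin{equation}
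\{-2T_0\le T\le0,\ |X|\le T_0\}\ \cup\ \{T\ge0,\ |\xi|\le T_0^2\}.
\end{equation}
It is strictly admissible there except on the horizon $T=|X|$, because both null fluids are present off the horizon.

Inside the wedge $T>|X|$, put $X/T=\tanh\eta$. The metric becomes
\begin{equation}\label{bianchi}
ds^2=-d\tau^2+a^2(\tau)\,d\eta^2+b^2(\tau)(dy^2+dz^2),
\end{equation}
where now $a^2=\xi(1-3\xi)$. A homogeneous phase thus begins at a horizon, as in the models of Ellis and King \cite{EK}. We keep (\ref{core}) up to some small $\tau>0$, and continue (\ref{bianchi}) so that it becomes exactly isotropic.

Let $H_a$ and $H_b=rH_a$ be the two expansion rates. The density is $\rho=H_a^2\,r(2+r)$. Write the pressures as $\gamma_\parallel\rho$ and $\gamma_\perp\rho$, and put $Y=\ln[r/(2+r)]$. Einstein's equations are then equivalent to
\begin{align}
\frac{dY}{d\ln a}&=1-r-\gamma_\parallel(1+r)+2\gamma_\perp r,\label{Y}\\
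\frac{d\ln H_a}{d\ln a}&=-1-r+\frac{r^2}2+\Big(\frac{\gamma_\parallel}2-\gamma_\perp\Big)r(2+r).\label{Ha}
\end{align}
The metric is strictly admissible when $(\gamma_\parallel,\gamma_\perp)$ lies in the convex set $|\gamma_\parallel|<1$, $|\gamma_\perp|<1$, $\gamma_\parallel+2\gamma_\perp>-1$.

For small $\tau$ we have $H_a>0$ and $0<r<1$. Move $(\gamma_\parallel,\gamma_\perp)$ to $(0,0)$ inside this set, over an interval so short that $r$ stays below $1$. Then keep $\gamma_\perp=0$, and continue $Y$ smoothly with $0\le dY/d\ln a\le1$ until $r$ reaches $1$ and stays there. By (\ref{Y}), this gives $-\frac12\le\gamma_\parallel<1$. By (\ref{Ha}), $H_a$ stays positive and finite. We end with the flat dust-filled Friedman model, at some Hubble rate $H_1$. The number $H_1$ does not depend on $\varphi_0$.

Suppose that the density of the prescribed model at $\tau_0$, in our units, is less than $3H_1^2/4$. We shall arrange this in the next section.

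In the flat case, continue by solving $dH/d\tau=-\frac32[1+\gamma(H)]H^2$. We take $\gamma(H)$ smooth, equal to $0$ near $H_1$, equal to the ratio $p/\rho$ of the prescribed model for $H\le H(\tau_0)$, and between $-\frac13$ and $1$ otherwise. This joins the prescribed model admissibly.

In the open case, let $H$ decrease to the constant $H_2=H_1/2$, with $-3H^2\le dH/d\tau\le0$. This preserves the dominant energy condition and leads to de Sitter space. The interior of the future light cone of a late event is an open Friedman universe with scale factor $R=H_2^{-1}\sinh H_2\tau$. Replace $R$ by the solution of
\begin{equation}
\Big(\frac{dR}{d\tau}\Big)^2=1+\frac13\rho(R)R^2 .
\end{equation}
Here $\rho(R)$ is smooth, equals $3H_2^2$ for small $R$, equals the prescribed density for $R\ge R(\tau_0)$, and satisfies $-6\le d\ln\rho/d\ln R\le0$ in between. Such a function exists because the prescribed density at $\tau_0$ is below $3H_2^2$. The last inequality is the dominant energy condition. The metric is unchanged near the cone, and so remains smooth.

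In both cases the region $\tau\ge\tau_0$ has property (ii).

\section{The global metric}

We now join (\ref{gtype}) to (\ref{core}) within the family (\ref{family}). We first build the background, in four successive steps in time, and then the profile. The function $u$ will be odd in $x$, and the other data even.

\medskip
{\it First step: the axis starts to turn.} Interpolate linearly, with a smooth time-dependent weight, from $f=\cosh x$ to $f=f_1(x)$. Here $f_1$ is non-decreasing in $|x|$, equal to $1$ for $|x|\le1$, and equal to $\cosh x$ for $|x|\ge2$. Then raise $\vartheta_t$ from $0$ to a constant $\nu\le1$ during a time $1/\nu$, so that meanwhile $0\le\vartheta\le1$.

By (\ref{twist}), $\beta_1$ has a positive lower bound throughout, and $\delta=O(\nu)$. This lower bound and the constant in (\ref{crit}) are independent of $\nu$. We can therefore fix $\nu>0$ so that (\ref{crit}) holds for all sufficiently small constant profiles.

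From now on $\vartheta_t=\nu$ and $f=f_1b$, so that $w\ne0$ wherever $u\neq0$. All estimates below are uniform in the angle $\vartheta$, which ranges over a circle.

\medskip
{\it Second step: dust is added.} Apply (\ref{dust}), with $K(t)$ rising from $0$ to a constant $K_0$. Then keep the background fixed, apart from $\vartheta$, during a {\it waiting interval}. This interval ends at $t=-3T_0$, and its length will be chosen later.

For any $K_0$, all sufficiently small constant profiles satisfy (\ref{crit}) in this step. Indeed, near $x=0$ we have $\delta=O(x)$ and a positive lower bound on $|\beta|$, while elsewhere $|w|$ has a positive lower bound.

In particular, for $K=0$ there is a $\varphi_*>0$ such that $G_0$ is strictly admissible at $x=0$ for $\varphi\le\varphi_*$. For $\varphi_*\le\varphi\le1$ it is bounded there. So, if $K_0$ is large, $G_0$ is strictly admissible at $x=0$ for {\it all} $0<\varphi\le1$ during the waiting interval. The same then holds on a slab $|x|\le d$, for small $d>0$. This follows from (\ref{crit}) for small $\varphi$, and from compactness for the other values.

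\medskip
{\it Third step: the rotation is expelled from the slab.} We describe the data before the change (\ref{dust}) is applied. During $-3T_0\le t\le-2T_0$, deform $M$, $N$ and $b$ so that, for $|x|\le T_0$, they become the coefficients of (\ref{core}) with $T=t$ and $X=x$. They keep this form up to $t=0$, and remain equal to $1$ for $|x|\ge2$. In the same interval, interpolate linearly from $u=\tanh x$ to $u=u_1(x)$. Provisionally take $u_1=0$. Finally, lower $K(t)$ from $K_0$ to $0$ during $-2T_0\le t\le-T_0$.

Take $\varphi=1$. If $K_0$ is large, the metric is strictly admissible at $x=0$ for $-3T_0\le t\le-2T_0$. For $-2T_0\le t\le-T_0$ the same is true because (\ref{core}) is strictly admissible there. We now fix $K_0$. By compactness, we can reduce $d$ so that the metric is strictly admissible for $|x|\le d$ and $-3T_0\le t\le-T_0$. For $-T_0\le t\le0$ the slab carries the metric (\ref{core}).

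\medskip
{\it Fourth step: the two sides of the slab move apart.} On the right-hand side, define coordinates $(t,x)$ by
\begin{equation}
T\pm X=d\;U_\pm\Big(\frac{t\pm x}{d}\Big),
\end{equation}
where $U_\pm$ are fixed smooth functions with positive derivative. We take $U_+(r)=r$ for $r\le2$ and $U_-(r)=r$ for $r\le-\frac14$. For large $r$ we take $U_\pm(r)$ to be a positive multiple of $\pm e^{\pm r}$. On the strip $d/2\le x\le d$, these coordinates agree with $(T,X)$ for $t\le d/4$.

For $t\ge0$ the strip has $T\ge0$, $\xi<0$ and $\xi=O(d^2)$. So (\ref{core}) is strictly admissible on it if $d$ is small, and we now fix $d$. On the strip, (\ref{core}) has the form (\ref{family}) with $u=0$, $\varphi=1$ and $M^2=N^2=(1-3\xi)U_+'U_-'$. For large $t$ these coefficients do not depend on $t$, and $\partial_t$ generates the boosts.

Extend $M,N,b$ smoothly to $x\ge d$, $t\ge0$. We make the extension agree with the third step, equal $1$ for $x\ge2$, and be independent of $t$ for large $t$. The left-hand side is the mirror image. For $T\ge0$, the region between the curves $x=\pm d/2$ is filled with the core of section 4, including its Friedman phase. The resulting base is a plane, so the space-time is $\mathbb R^4$.

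We now replace the provisional $u_1$ by an odd function such that
\begin{equation}
u_1=0\ \ (|x|\le\tfrac34d),\qquad u_1'>0\ \ (|x|>\tfrac34d),\qquad u_1=\tanh x\ \ (|x|\ge2).
\end{equation}
On $\frac34d\le|x|\le d$, strict admissibility is uniform for $t\ge-3T_0$, since the data are eventually independent of $t$. It therefore survives if $u_1$ is sufficiently $C^2$-small on $|x|\le d$. For the same reason, there is a $0<\Delta\le\frac12$ such that $G_0$ is strictly admissible on these strips for $1-\Delta\le\varphi\le1$.

The background is now complete, apart from the length of the waiting interval, which does not affect its bounds. From the second step on, $|w|\ge w_0>0$ for $|x|\ge\frac78d$.

\medskip
{\it The profile.} It must fall from $1$ in the core to a small value outside. Let $\Phi_0(r)$ be smooth and non-increasing, equal to $|r|^{3/4}$ for $r\le-2$ and to $1$ for $r\ge0$. Put
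\begin{equation}
\Phi(x)=\epsilon\,\Phi_0(r),\qquad r=\kappa\,\epsilon^{-3/2}(|x|-d).
\end{equation}
The set where $\Phi\le2$ lies in $|x|\ge d-O(\epsilon^{1/6})$. We claim that $\kappa$ and $\epsilon$ can be chosen so that, on this set, the numbers $(\varphi,\Phi',\Phi'')$ satisfy (\ref{crit}) for every $\varphi\le1$ with $\Phi/2\le\varphi\le\Phi$.

For $r\ge-2$ we have $2w^2/\varphi\ge w_0^2/\epsilon$, while $\varphi\Phi''=O(\kappa^2/\epsilon)$ and $\Phi'=O(\kappa\epsilon^{-1/2})$. Fix $\kappa$ so small that $\varphi|\Phi''|/M^2\le w_0^2/(2\epsilon)$. Then (\ref{crit}) holds for small $\epsilon$. For $r\le-2$ and $\Phi\le2$ we have
\begin{equation}
-\varphi\Phi''\ge-\tfrac12\Phi\Phi''=\tfrac16\Phi'^2,\qquad |\Phi'|\ge\tfrac34\,2^{-1/3}\kappa\,\epsilon^{-1/6},
\end{equation}
and again (\ref{crit}) holds for small $\epsilon$. This proves the claim. We fix $\epsilon$ so small that, in addition, every constant profile $\varphi\le\epsilon$ satisfies (\ref{crit}) for $|x|\ge d$.

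Let $\chi(r)$ be smooth and concave, equal to $r$ for $r\le1-\Delta$ and to $1$ for $r\ge1+\Delta$. For $0<h\le1$, define
\begin{equation}
\varphi_h=h\,\chi(\Phi/h).
\end{equation}
This profile is smooth and non-increasing in $|x|$. It equals $h$ for $|x|\le\frac78d$, and equals $h$ everywhere if $h\le\epsilon/2$. Substituting it in (\ref{G}), we find
\begin{equation}\label{convex}
G=(1-\chi')\,G_0+\chi'\Big[G_0+\Phi'G_1-\frac{\Phi''}{M^2\varphi_h}\Du\Big]-\frac{\chi''\Phi'^2}{hM^2\varphi_h}\Du+s^2\El_3 ,
\end{equation}
with $0\le\chi'\le1$. The last two terms are admissible.

Wherever $\chi'>0$ we have $\Phi\le2$ and $\Phi/2\le\varphi_h\le\Phi$, so the bracket is strictly admissible by the claim. Wherever $\chi'<1$ we have $(1-\Delta)h\le\varphi_h\le h$, and we need $G_0$ to be admissible. For $|x|\ge d$ it is strictly so, by the choice of $\epsilon$. For $|x|\le d$ we have shown that it is strictly admissible during the waiting interval, for every $h$. We have also shown that it is admissible at all later times when $h=1$.

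Consequently, $\varphi_1$ gives an admissible metric for $t\ge-3T_0$, and every $\varphi_h$ gives a strictly admissible metric during the waiting interval.

\medskip
{\it The match.} Choose $\varphi_0\le\epsilon/2$ so small that the constant profile $\varphi_0$ satisfies (\ref{crit}) in the first two steps. In our units, a physical density $\rho$ has the value $\rho\varphi_0^2/\omega_G^2$. So a small $\varphi_0$ also secures the bound on the density assumed in section 4.

Before the waiting interval we use the profile $\varphi_0$, and we attach the metric of section 2 before the first step. After the waiting interval we use the profile $\varphi_1$. During it, we let $h(t)$ rise from $\varphi_0$ to $1$.

For constant $h\in[\varphi_0,1]$, strict admissibility is uniform in $(h,\vartheta,x)$. This follows from compactness for $|x|\le2$, and from (\ref{crit}) for $|x|\ge2$. The time dependence of $h$ changes the frame components of $G$ by $O(|h_t|+|h_{tt}|)$, uniformly in $x$. A sufficiently long waiting interval makes this change harmless.

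This proves (iii). For (i), follow $-\partial_\tau$, $-\partial_T$ and $-\partial_t$ from any event. These timelike directions lead to $\zeta<0$.

\section{The absence of singularities}

It remains to prove (iv). Consider an inextendible causal geodesic with future-directed affine parameter $\lambda$ and squared tangent $-m^2$. A dot will denote $d/d\lambda$.

In the wedge, the scale factors of (\ref{bianchi}) increase and the spatial momenta are conserved. Hence $\dot\tau$ is bounded for $\tau\ge\tau_1$, whatever $\tau_1>0$. The same holds inside the light cone used in the open case. So a geodesic which enters the wedge is complete to the future. Traced to the past, it returns to the region where (\ref{core}) holds. The generators of the horizon are also complete to the future, since $T$ is an affine parameter on them. We may therefore discard the modified part of the wedge. In the rest of the space-time $p_y$ and $p_z$ are conserved.

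In all the charts $(t,x)$, including (\ref{start2}), the metric has the form
\begin{equation}
ds^2=-(\tilde N\,dt+v_1\theta^1+v_2\theta^2)^2+(\theta^1)^2+(\theta^2)^2+M^2dx^2 ,
\end{equation}
with $\theta^1=\tilde f\,dy$ and $\theta^2=\tilde b\,dz$. The functions $\tilde N$, $M$, $\tilde f$, $\tilde b$ have positive lower bounds, and $\tilde N$, $M$, $v$ are bounded. We have $|v|=\sqrt2\,|\tanh x|/a$ in (\ref{start2}), and $|v|=|u|/\varphi$ afterwards. We shall use two facts:
\begin{equation}\label{facts}
|v|\ge{\rm const}>1\ \ \mbox{for }|x|\ge2,\qquad \partial_x|v|\ne0\ \ \mbox{wherever }|v|=1 .
\end{equation}
The first is immediate. The second holds in (\ref{family}) because $|u|$ has positive derivative with respect to $|x|$ wherever $u\neq0$, while $\varphi$ does not increase. In (\ref{start2}), $|v|=1$ implies $|\sinh x|\le1$, and then
\begin{equation}
\partial_x\ln|v|=\frac1{\cosh x}\Big(\frac1{\sinh x}-\sqrt2\,\psi'\Big)\neq0 .
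\end{equation}

Put $E=-p_t/\tilde N>0$, $P=(p_y/\tilde f,\,p_z/\tilde b)$ and $\Pi=P+vE$. The vector $P$ is bounded. The frame components of the tangent are $(E,\Pi,p_x/M)$, so
\begin{equation}\label{shell}
E^2=m^2+\frac{p_x^2}{M^2}+|\Pi|^2 .
\end{equation}
It follows that $(|v|-1)E\le|P|$, so the tangent is bounded for $|x|\ge2$. It also follows that
\begin{equation}\label{tdot}
\tilde N\dot t=E-v\cdot\Pi=\frac1E\Big(m^2+\frac{p_x^2}{M^2}+P\cdot\Pi\Big)\ge-|P| .
\end{equation}

Extend $t$ continuously to the core, by giving each point the value that $t$ takes on the curves $x=\pm d/2$ at the same $T$. There $t$ increases strictly along causal curves. Together with (\ref{tdot}), this shows that $t+C'\lambda$ is non-decreasing along the geodesic, for some constant $C'$.

Suppose now that $\lambda$ has a finite end point $\lambda_*$. Then $t$ has a limit $t_*$ as $\lambda\to\lambda_*$, and there are three cases.

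\medskip
If $t_*=-\infty$, the geodesic ends in the G\"odel region. There $E$ is constant, so $\dot t$ is bounded. This is a contradiction.

\medskip
If $t_*$ is finite, the tangent must be unbounded, since otherwise the geodesic could be extended. It can diverge only at points of the core or with $|x|\le2$. For bounded $t$, these form a compact set modulo translations of $y$ and $z$.

Choose $\lambda_n\to\lambda_*$ along which the tangent diverges, and rescale the tangents to unit size. After translations, a subsequence converges to a non-zero null vector with $p_y=p_z=0$. The rescaled geodesics converge, on a fixed parameter interval, to the null geodesic with this initial vector. The corresponding intervals of $\lambda$ shrink to $\lambda_*$, so $t=t_*$ along the limit geodesic.

This is impossible in the core. In a chart $(t,x)$, equation (\ref{tdot}) gives $p_x\equiv0$, and then (\ref{shell}) gives $|v|=1$. But Hamilton's equation then reads
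\begin{equation}
\dot p_x=-\tfrac12E^2\,\partial_x|v|^2 ,
\end{equation}
which is non-zero by (\ref{facts}). This is again a contradiction.

\medskip
If $t_*=+\infty$, then $\lambda_*$ is the future end point. The geodesic stays on one side of the wedge, say $X>T$. At late times the metric there is invariant under the boosts, except for the turning of $v$ at constant $|v|$. In the chart $x\ge d/2$ we therefore have $\dot p_t=-E\,P\cdot v_t=O(p_t)$, and in the core the boost momentum is conserved. So $p_t$ stays bounded for finite $\lambda$.

In this part of the core the metric is static. As the proper distance $\ell$ from the horizon increases, the norm $N$ of the boost increases and $b$ decreases. Since
\begin{equation}
\dot\ell^{\,2}=\frac{p_t^2}{N^2}-\frac{p_y^2+p_z^2}{b^2}-m^2 ,
\end{equation}
a geodesic which moves towards the horizon in the core never turns back. If this never happens, $\ell$ has a positive lower bound. The tangent is then bounded in the frame adapted to the boosts, and so is $t$, a contradiction.

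Otherwise the geodesic ends in the core with $\dot\xi\ge0$. Put $Z_\pm=T\pm X$, so that $Z_+>0>Z_-$. The conserved boost momentum and the mass shell are
\begin{gather}
J=\tfrac12(1-3\xi)\big(Z_+\dot Z_-+|Z_-|\dot Z_+\big)>0,\nonumber\\
(1-3\xi)\dot Z_+\dot Z_-=m^2+\frac{p_y^2+p_z^2}{b^2}.
\end{gather}
The inequality $\dot\xi\ge0$ gives $(1-3\xi)Z_+\dot Z_-\ge J$. Hence $\dot Z_+/Z_+$ is bounded, and so are $T$ and $t$. This last contradiction proves (iv).

\section{Concluding remarks}

We have shown that a G\"odel universe can give birth to a Friedman one smoothly, with no singularity and no violation of the dominant energy condition. This answers, at the level of the metric, three questions left open in \cite{C1}. The match is smooth and holds at all distances. The hot phase is present, since $\tau_0$ is arbitrary, so nucleosynthesis and the background radiation are those of the standard model. Closed timelike curves are confined to the outside of the horizon, and no observer in the Friedman region can reach them.

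These curves are indispensable in the flat case with $\Lambda=0$. There $R_{ab}k^ak^b>0$ for every causal $k$, except along the generators of the horizon, and these continue into $T<0$, where the inequality is strict. So the strong energy condition and the generic condition both hold. Large spheres in the Friedman region are past trapped. The theorem of Hawking and Penrose \cite{HP} says that such a space-time is causally incomplete unless it contains closed timelike curves.

Infinite space is indispensable as well. By a theorem of Hawking (\cite{HE}, section 8.2, theorem 4), the strong energy condition and a compact, edgeless, everywhere expanding spacelike hypersurface imply timelike incompleteness, with no assumption on causality. Our flat result therefore has no counterpart with closed spatial sections.

Several questions remain. The main one is whether a definite field theory, such as the dust and scalar field of \cite{C1}, can drive the transition. We have not studied stability, and we do not know whether the de Sitter stage can be avoided in the open case. Finally, the rotation here is expelled to the outside of the walls, where it persists. The Friedman region is exactly isotropic, so the origin of galactic spins proposed in \cite{C1} would require a version in which some vorticity is left behind.

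\end{document}
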